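# Where the Orbital Liquid Ends in the Isospinon Theory of Perovskite Manganites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-temperature problem of the static $e_g$ isospinon with its constraint imposed exactly at every site. The isospinon is given $N$ flavors. The physical case is $N=1$, and $N=\infty$ is the mean-field theory, in which a flat dispersion prevents orbital order at all $T>0$. We prove that every finite $N$, including $N=1$, has orbital long-range order at low temperature, and we determine the order parameter. For $T\ll T^*$, where $T^*$ is the mean-field crossover temperature, it equals $\frac12\max(0,1-T/T_c)$ with $T_c=\pi T^*/\ln 2N$, up to an error that vanishes uniformly in $N$. Above $T_c$ the orbital moment is bounded by a negative power of $N$. As $T\to0$ the orbitals order uniformly, with $3z^2-r^2$ symmetry.

---

In ferromagnetic La$_{1-x}$Sr$_x$MnO$_3$ the spins are saturated, but each $e_g$ electron can still choose between two orbitals. Ishihara, Yamanaka and Nagaosa (IYN) proposed that this choice stays disordered, forming an orbital liquid [1]. They represented the orbital by a constrained boson, the isospinon, and imposed the constraint on average. The isospinon band has its minimum on three lines in momentum space. Hence the boson never condenses, and its gap merely becomes exponentially small below a temperature $T^*\sim xt_0$, where $t_0$ is the transfer integral.

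Later work has left the following picture.

(1) Slave-boson and Gutzwiller calculations favor a disordered orbital state in the doped system [2,3]. They compare approximate states and do not control fluctuations in three dimensions.

(2) Fluctuations can select order from a degenerate manifold [4]. Biskup, Chayes and Nussinov (BCN) proved this for the classical 120° model, whose spherical version has the same flat lines and no transition [5]. Their result has been extended to large quantum spins at positive temperature [6], and the model has been studied numerically [7]. These proofs expand about a nearly saturated state with discrete symmetry. They do not cover the complex isospinon, and they do not locate the transition.

(3) In other frustrated magnets, nematic order can exist at finite $N$ and be absent at $N=\infty$ [8]. Fluctuations of the constraint have been included by self-consistent $1/N$ approximations [9]. Rigorous large-$N$ estimates are available for unfrustrated ferromagnets [10].

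In this paper we remove the averaging of the constraint from the isospinon theory and find how much of the liquid survives. We keep the mean-field treatment of the holes. We also keep only the static component of the isospinon, as IYN did in their low-temperature calculation. No further approximation is made. The closest earlier result is that of BCN, from whom we take the strategy of combining a fluctuation free energy with chessboard and contour estimates. Chessboard estimates were applied to the large-$N$ constraint by Kupiainen [10]. The new step is to obtain the free energy with error $o(T)$ per site, uniformly in $N$, when a finite fraction of the isospinon weight is thermally excited.

Let $u_3=(1,0)$ and $u_{1,2}=(-\frac12,\mp\frac{\sqrt3}2)$ in the basis $(3z^2-r^2,\ x^2-y^2)$. Thus $u_\alpha$ is the orbital elongated along the axis $e_\alpha$. Let $v_\alpha$ be $u_\alpha$ rotated by 90°. At each site of the cubic lattice we place a complex $2\times N$ matrix $z_r$, with the uniform measure on the sphere $|z_r|^2=\mathrm{tr}\,z_rz_r^\dagger=1$. The Hamiltonian and the isospin are

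$$
H=-xt_0\sum_{r,\alpha}\left(\mathrm{tr}\,z_r^\dagger u_\alpha u_\alpha^T z_{r+e_\alpha}+\text{c.c.}\right),\qquad \vec T_r=\tfrac12\,\mathrm{tr}\,z_r^\dagger\vec\sigma z_r. \tag{1}
$$

For $N=1$ this is the effective isospinon model of Ref. [1]. The sign of the hopping is immaterial, because staggering $z_r$ reverses it and leaves $\vec T_r$ unchanged. We write $\langle\cdot\rangle$ for any infinite-volume limit of the Gibbs states on cubic tori of even side, and define

$$
T^*=\frac{xt_0}{N},\qquad T_c=\frac{\pi T^*}{\ln 2N},\qquad \tau=\min(1,T/T_c). \tag{2}
$$

**Theorem.**

**(A)** *For every $\varepsilon>0$ there is $b_0$ such that, for all $N\ge1$, all $T\le T^*/b_0$ and all $r$,*

$$
\left|\langle\vec T_0\cdot\vec T_r\rangle-\tfrac14(1-\tau)^2\right|\le\varepsilon. \tag{3}
$$

**(B)** *There are absolute constants $b_1$ and $C$ such that, for $T_c<T\le T^*/b_1$,*

$$
\langle|\vec T_r|\rangle\le C\,N^{-(1-T_c/T)/2}. \tag{4}
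$$

**(C)** *At fixed $N$ and $T\to0$, the orbitals at $0$ and $r$ approach one and the same $u_\alpha$ in probability, uniformly in $r$.*

In particular, at any fixed $T/T_c<1$ there is long-range order for all large $N$. At any fixed $T/T_c>1$ the moment of every ordering pattern tends to zero as $N\to\infty$.

We begin the proof with some conventions. Separating real and imaginary parts, we regard $z_r$ as a real $2\times n$ matrix with $n=2N$. Put $b=T^*/T$ and $\beta=nb$. Since $\sum_\alpha u_\alpha u_\alpha^T=\frac32$,

$$
\frac HT=\frac\beta2\sum_{r,\alpha}|u_\alpha^T(z_r-z_{r+e_\alpha})|^2+\text{const},\qquad
\rho_r\equiv z_rz_r^T=\tfrac12+T^z_r\sigma^z+T^x_r\sigma^x. \tag{5}
$$

It suffices to prove (A) and (C) along sequences $(n,b)$ for which $b\to\infty$, $\tau$ converges, and $n$ is constant or tends to infinity. From now on $\tau$ denotes the limit. Limits refer to such a sequence, with the number of sites $V$ sent to infinity first. Integrals $\int$ are averages over the Brillouin zone.

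The Gibbs measure and the massive Gaussian measures $\langle\cdot\rangle_\mu$ below couple the real variables $u_\alpha^Tz$ ferromagnetically across each bond. They are therefore reflection positive in planes through sites and in planes between sites. Let $g_r\ge0$ be functions of single sites, or of the bonds $(r,r+e_\alpha)$ with $\alpha$ fixed. The chessboard estimate [11] states that

$$
\Big\langle\prod_r g_r\Big\rangle\le\prod_r\langle \bar g_r\rangle^{1/V}, \tag{6}
$$

where $\bar g_r$ is the product of the $V$ reflected copies of $g_r$ that cover the torus. We also apply (6) to delta functions of $|z_r|^2$, by smoothing them and passing to the limit at fixed $V$. In that limit, events are evaluated at $z_r/|z_r|$.

First we examine the propagator. The quadratic form in (5) has the symbol $E(k)=\sum_\alpha E_\alpha u_\alpha u_\alpha^T\le6$, where $E_\alpha=2-2\cos k_\alpha$. Adding a mass $\mu$ replaces each $E_\alpha$ by $E_\alpha+2\mu/3$. With this replacement, and with $S=E_1+E_2$ and $P=E_1E_2$,

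$$
G_\mu=(E+\mu)^{-1}=\sum_\alpha y_\alpha v_\alpha v_\alpha^T,\qquad
y_3=\frac{4E_3}{3(P+E_3S)},\qquad
0\le\frac4{3S}-y_3\le\frac{4}{3(S+4E_3)}, \tag{7}
$$

and cyclically. The inequality follows from $P\le S^2/4$. Its right side is integrable, and $1/S$ is a two-dimensional propagator. Hence, at fixed $r$ and for $\mu\le1$,

$$
G_\mu(r)=\frac{\ln(1/\mu)}{\pi}\,q(r)+O(1),\qquad q(r)=\frac13\sum_\alpha v_\alpha v_\alpha^T\,\delta_{r_\alpha,0}. \tag{8}
$$

Let $\langle\cdot\rangle_\mu$ describe a Gaussian field $\xi$ with $n$ independent columns of covariance $G_\mu/\beta$. The averaged constraint reads $\mathrm{tr}\,G_\mu(r=0)=b$. Since $q(0)=\frac12$, its solution is, up to bounded factors,

$$
\mu_0\asymp e^{-\pi b}=n^{-T_c/T}. \tag{9}
$$

This is the exponentially small gap of the IYN liquid. We shall use two further masses,

$$
\mu=\max\{\mu_0,\ 1/(\beta b)\},\qquad \mu'=\max\{\mu_0,\ \sqrt b/\beta\}. \tag{10}
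$$

Both tend to zero, and both $\ln(1/\mu)/\pi b$ and $\ln(1/\mu')/\pi b$ tend to $\tau$. Because a mass term is constant on the constraint, the Gibbs average is exactly $\langle\Delta\,\cdot\,\rangle_\mu/Z$, where

$$
\Delta(\xi)=\prod_r\beta^{-1/2}\delta(|\xi_r|^2-1),\qquad Z=\langle\Delta\rangle_\mu. \tag{11}
$$

Next we introduce the function that will give the free energy. Let $p_\alpha$ be the average of $v_\alpha^TG_0(k)v_\alpha$ over $k_\alpha$, and let $p=\frac13\sum_\alpha p_\alpha$. From (7),

$$
p_3=\frac4{3S}\left[1+\frac{(E_1-E_2)^2}{4\sqrt{P(P+4S)}}\right]\ge y_3. \tag{12}
$$

For a real $2\times2$ matrix $R\ge0$ of trace $1-\tau$, define

$$
\Pi_R(k)=\tau p(k)+\mathrm{tr}\,G_0(k)R,\qquad F(R)=\frac12\int\ln(8\pi\Pi_R). \tag{13}
$$

The first term of $\Pi_R$ represents the thermal weight on the flat lines, and the second the remaining weight. We have $\frac16\le\Pi_R\le C/(E_1E_2E_3)$, so $F$ is continuous and bounded. Let $F_*$ be its minimum.

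We also need layered backgrounds, equal to $\phi_e$ for even $r_3$ and to $\phi_o$ for odd $r_3$. Suppose that $R_i=\phi_i\phi_i^T$ has trace $1-\tau$ for $i=e,o$. Write $\Pi_i=\Pi_{R_i}$, and let a prime on a function of $k$ denote evaluation at $k+\pi e_3$. For $|k_3|<\pi/2$ define a symmetric $2\times 2$ matrix $M(k)$ by

$$
M_{ii}=\tfrac12(\Pi_i+\Pi_i'),\qquad
M_{eo}=\tfrac12\left[\tau(p-p')+\mathrm{tr}\,(G_0-G_0')\phi_o\phi_e^T\right]. \tag{14}
$$

Let $f$ be the average of $\frac14\ln\det(8\pi M)$ over this half zone.

**(I)** *$F$ has finitely many minimizers, each of the form $(1-\tau)ee^T$ with $|e|=1$. For $\tau=0$ they are the three matrices $u_\alpha u_\alpha^T$. Moreover, $f>F_*$ unless $R_e$ and $R_o$ are the same minimizer.*

For $\tau=1$ there is nothing to prove. Otherwise $F$ is strictly concave, so its minimizers are extreme points $(1-\tau)ee^T$. Put $s_\alpha=v_\alpha^TRv_\alpha$. These numbers determine $R$, and their sum is $\frac32(1-\tau)$. For $\tau=0$, $F$ equals $\frac12\int\ln\sum_\alpha(v_\alpha\cdot e)^2E_\alpha$ plus a constant. BCN proved that this integral is minimal exactly at $e=\pm u_\alpha$ [5].

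For $0<\tau<1$, let $\theta$ be the suitably oriented angle from $v_3$ to $e$, and set

$$
w_\alpha=\frac{y_\alpha}{3p},\qquad A=\frac{2\tau}{3(1-\tau)},\qquad
X=\frac{\sum_\alpha w_\alpha e^{2\pi i\alpha/3}}{A+\sum_\alpha w_\alpha},\qquad
\zeta=\frac{X}{1+\sqrt{1-|X|^2}}.
$$

Up to factors independent of $\theta$, $\Pi_R$ equals $1+\mathrm{Re}(Xe^{-2i\theta})$, and hence also $|1+\zeta e^{-2i\theta}|^2$. By (12), $\sum_\alpha w_\alpha\le1$. So $\zeta$ lies in the triangle with vertices $\zeta_0e^{2\pi i\alpha/3}$, where $\zeta_0<1$ corresponds to $X=1/(1+A)$. Thus $F$ is analytic in $\theta$, and it is enough to show that it is not constant.

If it were constant, all moments $\int\zeta^j$ with $j\ge1$ would vanish. Then $\int(\zeta_1-\zeta)^{-2}=\zeta_1^{-2}$ for real $\zeta_1>\zeta_0$. On the triangle $|\arg(\zeta_1-\zeta)|\le\pi/6$, so the real part of the integrand is at least half its modulus. Fatou's lemma would give $\int|\zeta_0-\zeta|^{-2}<\infty$.

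However, consider the wedge $0<k_1<k_2<2k_1\ll1$, $1<k_3<2$. There (7) and (12) give $y_3=4/(3S)+O(1)$ and $3p=4/(3S)+O(1/k_1)$. Hence $w_3=1-O(k_1)$ and $|\zeta_0-\zeta|\le Ck_1$. The integral diverges logarithmically, a contradiction.

For the last assertion, note that $G_0\ge G_0'$ and $p\ge p'$ on the half zone. The Cauchy–Schwarz inequality gives $4M_{eo}^2\le(\Pi_e-\Pi_e')(\Pi_o-\Pi_o')$, so that

$$
\det M\ge\tfrac12(\Pi_e\Pi_o'+\Pi_e'\Pi_o)\ge(\Pi_e\Pi_e'\Pi_o\Pi_o')^{1/2}. \tag{15}
$$

Thus $f\ge\frac12[F(R_e)+F(R_o)]$. Equality requires $\Pi_e/\Pi_o=\Pi_e'/\Pi_o'$ wherever all $E_\alpha>0$, and we show that this forces $R_e=R_o$.

If $\tau>0$, take $k=(\pi/2,t,t)$ with $t\to0$. Then $t^2\Pi_R\to\frac23(\tau/3+s_1)$. At the same time $p'\to\infty$ while $G_0'$ stays bounded, so $\Pi_e'/\Pi_o'\to1$. Hence $s_1^e=s_1^o$. Likewise $s_2^e=s_2^o$, and so $R_e=R_o$.

If $\tau=0$, the condition reads $s_3^es_\alpha^o=s_3^os_\alpha^e$ for $\alpha=1,2$. Then either the two triples are proportional, and hence equal, or $s_3^e=s_3^o=0$ and $R_e=R_o=u_3u_3^T$. This proves (I).

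To connect $F$ with $Z$ we use a local central limit theorem. Put $c_0=1/10$.

**(II)** *Let $\xi$ be a centered Gaussian field on $d$ sites, with $n$ independent columns of covariance $K/\beta$. Assume $2\le n\le\beta$ and $c_0\le K\le\kappa$, where $\kappa\ge1$. Let $h$ be fixed, put $Y_r=|\xi_r+h_r|^2$, and suppose $\frac12\le\mathbb EY_r\le5$. Then $\sqrt\beta\,(Y-\mathbb EY)$ has the covariance*

$$
\Gamma_{rr'}=\frac2b\,\mathrm{tr}\,K_{rr'}K_{r'r}+4\,\mathrm{tr}\,K_{rr'}h_{r'}h_r^T, \tag{16}
$$

*which satisfies $\Gamma\ge c_0$. Its density differs everywhere from the centered Gaussian density with this covariance by at most $(C\kappa d)^{Cd}\beta^{-1/2}$.*

Equation (16) is Wick's theorem, and $K\ge c_0$ gives $\lambda\cdot\Gamma\lambda\ge2c_0\sum_r\lambda_r^2\,\mathbb EY_r\ge c_0|\lambda|^2$. Let $a_j$ be the $2d$ eigenvalues of $\beta^{-1/2}K^{1/2}\mathrm{diag}(\lambda)K^{1/2}$, so that $|a_j|\le\kappa|\lambda|/\sqrt\beta$. Gaussian integration gives

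$$
\mathbb E\,e^{i\sqrt\beta\,\lambda\cdot Y}=\prod_j(1-2ia_j)^{-n/2}\exp\frac{im_ja_j}{1-2ia_j},
$$

where $m_j\ge0$, $\sum_jm_j\le C\beta d$, and $\lambda\cdot\Gamma\lambda=\sum_j(2n+4m_j)a_j^2$. The modulus of this expression is bounded by each of

$$
\exp\left[-\frac{c_0|\lambda|^2}{2(1+4\kappa^2|\lambda|^2/\beta)}\right]
\qquad\text{and}\qquad
\prod_r\left(1+\frac{4c_0^2\lambda_r^2}\beta\right)^{-n/2}. \tag{17}
$$

The first bound uses $\ln(1+t)\ge t/(1+t)$, and the second compares singular values.

By Taylor's formula, the logarithm of the centered characteristic function differs from $-\frac12\lambda\cdot\Gamma\lambda$ by at most $Cd\kappa^3|\lambda|^3/\sqrt\beta$. With the first bound in (17), the region $|\lambda|\le\sqrt\beta/\kappa$ therefore contributes at most $C^d\kappa^3/\sqrt\beta$ to the error in Fourier inversion. Outside this region we multiply the $\frac14$ power of the first bound by the $\frac34$ power of the second. The product is integrable because $n\ge2$, and its integral is at most $(C\sqrt\beta)^de^{-c\beta/\kappa^2}$. The Gaussian tail obeys the same estimate. This proves (II).

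We record a consequence for one site. If $\omega$ has independent Gaussian entries of variance $c_0/\beta$, then uniformly in $h$, for each fixed $\varepsilon>0$,

$$
\mathbb E\,\beta^{-1/2}\delta(|h+\omega|^2-1)\le C,\qquad
\mathbb E\,\beta^{-1/2}\delta(|h+\omega|^2-1)\,\mathbf 1_{|\omega|\ge\varepsilon}\to0. \tag{18}
$$

Indeed, the area of the sphere times the largest allowed Gaussian density bounds the second expression by $(Cb\,e^{-b\varepsilon^2/2c_0})^n$. The first bound follows from (II) if $\frac34\le|h|\le2$. For other $h$ the constraint forces $|\omega|\ge\frac14$.

We can now bound the partition function from below.

**(III)** $\ \liminf V^{-1}\ln Z\ge-F_*$.

Choose a constant matrix $\phi$ with $|\phi|^2=1-\mathrm{tr}\,G_\mu(r=0)/b$, such that $\phi\phi^T$ tends to a minimizer $R$. On the constraint, shifting the Gaussian field by $\phi$ multiplies its density by at most $e^{\beta\mu|\phi|V}$. This is at most $e^{V/b}$, because $\phi=0$ when $\mu=\mu_0$. Let $\Delta_B$ be the product (11) restricted to a cube $B$ of side $\ell=\lceil(\ln\ln\beta)^2\rceil$. By (6),

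$$
Z^{1/V}\ge e^{-1/b}\langle\Delta(\xi+\phi)\rangle_\mu^{1/V}\ge e^{-1/b}\langle\Delta_B(\xi+\phi)\rangle_\mu^{1/\ell^3}. \tag{19}
$$

After $V\to\infty$, (II) applies with $\mathbb EY_r=1$, $d=\ell^3$ and $\kappa=Cd\ln\beta$. The last average is thus $\det(2\pi\Gamma)^{-1/2}+O(\beta^{-1/3})$. It remains to show that

$$
\limsup\,\ell^{-3}\ln\det\Gamma\le\int\ln4\Pi_R, \tag{20}
$$

which also makes the error term negligible.

Put $\tau_\mu=\ln(1/\mu)/\pi b$. At fixed separation $r$, (8) and (16) give

$$
\Gamma(r)=4\,\mathrm{tr}\,G_\mu(r)\left[\tau_\mu q(r)+\phi\phi^T\right]-2b\tau_\mu^2\,\mathrm{tr}\,q(r)^2+O(1/b).
$$

The entries diverge, but the divergence can be removed. At the $(\ell-1)^3$ sites where it is possible, replace $Y_r$ by the mixed difference $\nabla_1\nabla_2\nabla_3Y_r$. This triangular change of variables preserves $\det\Gamma$. It annihilates $\mathrm{tr}\,q(r)^2$, each term of which depends on at most two coordinates. By dominated convergence, the covariance of the new variables tends to the kernel with the bounded symbol $4E_1E_2E_3\Pi_R$.

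Divide the variables into cubes of fixed side $\ell_0$ and $O(\ell_0\ell^2)$ leftovers. By Fischer's inequality, the determinant is at most the product of the corresponding principal minors. Each leftover has variance $O(\ln\beta)$, so together they contribute $O(\ell_0\ell^2\ln\ln\beta)=o(\ell^3)$ to $\ln\det\Gamma$.

In each small cube, apply Hadamard's inequality in a plane-wave basis and average over shifts of the momentum grid. This bounds the limiting log-determinant per site by the integral of the logarithm of the Fejér mean of the symbol. As $\ell_0\to\infty$, the upper limit of that integral is at most $\int\ln(4E_1E_2E_3\Pi_R)$. Since $\int\ln E_\alpha=0$, we obtain (20), and hence (III).

Now we turn to the upper bound. Let $\mathcal M$ be the finite set of matrices $\frac\tau2+R$ with $R$ a minimizer of $F$. Call a bond *$\eta$-good* if the matrices $\rho_r$ at its two ends are at distance less than $\eta$ from the same element of $\mathcal M$. Otherwise call it *$\eta$-bad*.

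**(IV)** *For each $\eta>0$ there is $c>0$ such that, far enough along the sequence, any $j$ given bonds are all $\eta$-bad with probability at most $e^{-cj}$.*

At least a third of the given bonds are parallel. By (6) and cubic symmetry, it suffices to show that $\limsup V^{-1}\ln\mathrm{Prob}(\mathcal B)<0$, where $\mathcal B$ is the event that all bonds along $e_3$ are bad.

Since $G_\mu\ge G_{\mu'}$, a field of mass $\mu$ is the sum of a field $\xi$ of mass $\mu'$ and an independent field $\phi$. Condition on $\phi$. Assign to each bond along $e_3$ its indicator of being bad, together with the square roots of the two smoothed delta functions at its ends. Applying (6) *to $\xi$ alone* gives

$$
Z\,\mathrm{Prob}(\mathcal B)\le\sup_{\phi_e,\phi_o}W,\qquad W=\big\langle(\Delta\mathbf 1_{\mathcal B})(\xi+\phi)\big\rangle_{\mu'}, \tag{21}
$$

where $\phi$ is now a layered background. In view of (III), we must prove $\limsup V^{-1}\ln W<-F_*$ for every sequence of backgrounds, with $V$ growing as fast as we please. Passing to a subsequence that attains the upper limit, we may assume that the matrices $\phi_i\phi_j^T$ converge or that $\max_i|\phi_i|\to\infty$. Suppose first that they converge.

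Tile all but $o(V)$ sites with cubes of fixed even side $\ell$, and fix $0<\nu\le1$. On each cube set

$$
D=(E^{\rm per}+\nu+3\cdot\mathbf 1_{\partial})^{-1}\ge c_0 .
$$

Here $E^{\rm per}$ has periodic boundary conditions on the cube, and $\mathbf 1_\partial$ projects on its boundary sites. On leftover sites set $D=c_0$. Applying $|a-a'|^2\le2|a|^2+2|a'|^2$ to the bonds cut by the tiling shows that $G_{\mu'}\ge\bigoplus D$ once $\mu'\le\nu$. Therefore $\xi=\psi+\chi$, where $\psi$ and $\chi$ are independent and $\psi$ has covariance $\bigoplus D/\beta$.

Put $h=\chi+\phi$. For $r$ and $r'$ in one cube, the entries of $h_rh_{r'}^T$ have variance $O(\beta^{-1}\ln\beta)$. By (8), their means tend to

$$
Q_{rr'}=\tau q(r-r')+\lim\phi_r\phi_{r'}^T. \tag{22}
$$

Call a cube *typical* if $\max_{r,r'}\|h_rh_{r'}^T-Q_{rr'}\|<\varepsilon$. Truncate this maximum at $\varepsilon$ and sum it over the cubes. The sum has mean $o(V)$, and its Lipschitz constant as a function of $\chi$ is $O(\sqrt V)$. The covariance of $\chi$ is at most $1/(\beta\mu')\le b^{-1/2}$. By Gaussian concentration, the probability that more than a fraction $\varepsilon$ of the cubes are atypical is at most $e^{-c'\sqrt b\,V}$, with $c'>0$ fixed along the sequence.

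In $\mathcal B$, drop the conditions on bonds that do not lie within a cube. Given $h$, the average over $\psi$ then factorizes over the cubes. By (18) each site contributes at most $C$, so the exceptional event just described is negligible. There are two cases.

(i) Suppose that $\mathrm{tr}\,Q_{rr}\ne1$ for one parity, or that the two matrices $Q_{rr}$ form an $\eta$-good pair. For small $\varepsilon$, the constraint and $\mathcal B$ then force $|\psi_r|\ge\varepsilon$ somewhere in every typical cube. Split $\psi$ into the white noise $\omega$ of (18) and a remainder, whose mean square per site is at most $2/(\nu b)$. By (18) and Markov's inequality, the factor of a typical cube tends to zero. Hence $V^{-1}\ln W\to-\infty$. The same argument covers $\max_i|\phi_i|\to\infty$, if typical cubes are defined with $\chi$ and $\tau q$ in place of $h$ and $Q$.

(ii) Otherwise, the limits $R_e$ and $R_o$ have trace $1-\tau$ and are not the same minimizer. Drop $\mathcal B$ entirely, and apply (II) with $K=D$ in each typical cube. Letting $\varepsilon\to0$ after the limit gives

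$$
\limsup V^{-1}\ln W\le-\frac1{2\ell^3}\ln\det(2\pi\Gamma),\qquad \Gamma_{rr'}=4\,\mathrm{tr}\,D_{rr'}Q_{r'r}. \tag{23}
$$

Removing $3\cdot\mathbf 1_\partial$ adds to $D$ a positive matrix of rank $O(\ell^2)$ and norm at most $1/\nu$. Since $Q$ is a positive kernel, this adds to $\Gamma$ a positive matrix of trace $O(\ell^2/\nu)$. As $\Gamma\ge c_0$, the change in $\ln\det\Gamma$ is $O(\ell^2/\nu)$.

The resulting matrix has period two along $e_3$ and is diagonalized in $2\times2$ blocks by Fourier transformation. As $\ell\to\infty$, the blocks converge to $4M(k)$ computed with $G_\nu$ in place of $G_0$. These increase to $4M(k)$ as $\nu\to0$. Thus the right side of (23) tends to $-f$, which is less than $-F_*$ by (I). This proves (IV).

The constant $c$ in (IV) need not be large, so a contour argument on single bonds would fail. What saves the argument is that defects must extend over whole planes.

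Call a bond *strained* if $|u_\alpha^T(z_r-z_{r+e_\alpha})|>\varepsilon$. With the normalized measure on the spheres, the partition function of the gradient energy in (5) is at least $(Cb)^{-nV}$. To see this, confine every $z_r$ to one cap of radius $b^{-1/2}$. By (6), any $j$ given bonds are therefore all strained with probability at most

$$
\left(Cb\,e^{-b\varepsilon^2/2}\right)^{nj/3}. \tag{24}
$$

Consider a cube of side $L$ with no strained bond. The three numbers $u_\alpha^T\rho_ru_\alpha$ determine $\rho_r$ and sum to $\frac32$. The $\alpha$th of them changes by at most $2\varepsilon$ across a bond along $e_\alpha$. Hence all mixed second differences of $\rho$ are $O(\varepsilon)$. Summing them, we find for any $r$ and $r'$ in the cube

$$
\rho_r=\rho_{(r_1,r_2',r_3')}+\rho_{(r_1',r_2,r_3')}+\rho_{(r_1',r_2',r_3)}-2\rho_{r'}+O(L^2\varepsilon). \tag{25}
$$

Take $\eta$ much smaller than the distances within $\mathcal M$, and take $L^2\varepsilon\ll\eta$.

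If fewer than $L^2$ bonds of the cube are $2\eta$-bad, the lattice lines containing them cover fewer than $L^3$ sites. So all three lines through some site $r'$ consist of $2\eta$-good bonds. By (25), every $\rho_r$ in the cube is then within $11\eta$ of a single element of $\mathcal M$. We call such a cube *ordered*.

If at least $L^2$ bonds are $2\eta$-bad, record $\rho$ on the three edges through one corner, using cells of diameter $\eta/10$. There are at most $(C/\eta)^{6L}$ records. By (25), two unstrained configurations with the same record differ in $\rho$ by less than $\eta$ at every site. Each record that occurs thus specifies $L^2$ bonds that must be $\eta$-bad.

Combining (IV) and (24), we see that $j$ given disjoint cubes all fail to be ordered with probability at most

$$
2^j\left\{\left[(C/\eta)^{6L}e^{-cL^2}\right]^{j/2}+\left[3L^3\left(Cb\,e^{-b\varepsilon^2/2}\right)^{n/3}\right]^{j/2}\right\}. \tag{26}
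$$

Both brackets become arbitrarily small if we first take $L$ large, then $\varepsilon$ small, and then go along the sequence.

Cover the lattice by cubes in which neighbors share a face of sites. Adjacent ordered cubes carry the same element of $\mathcal M$. If $0$ and $r$ do not lie in ordered cubes with the same element, one of them is enclosed by or contained in a connected set of non-ordered cubes. There are at most $C^j$ such sets of size $j$, and each contains at least $j/8$ disjoint cubes. By (26), the Peierls sum is arbitrarily small, uniformly in $r$.

Since $\eta$ is arbitrary, $\rho_0$ and $\rho_r$ approach the same element of $\mathcal M$ in probability. For $\tau=0$ this is (C). In general, (I) shows that each element of $\mathcal M$ has $(T^x)^2+(T^z)^2=\frac14(1-\tau)^2$.

It remains to treat $T^y$. By the $O(n)$ invariance of (5), $z_r$ is uniformly distributed on its $O(n)$ orbit when $\rho_r$ is given. Averaging over that orbit gives

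$$
\langle(T_r^y)^2\rangle=\frac{\langle\det\rho_r\rangle}{n-1}. \tag{27}
$$

This tends to zero if $n\to\infty$. If $n$ is constant, then $\tau=0$ and $\det\rho_r\to0$ in probability. The proof of (A) is complete.

Finally we prove (B). By (9), the claim is trivial if $n\mu_0<4$. So assume $n\mu_0\ge4$, in which case $\mu=\mu_0$. Since (III) holds along every sequence and $F_*$ is bounded uniformly in $\tau$, we have $Z\ge e^{-CV}$ for $b\ge b_1$ and large $V$.

Add to $E+\mu$ the on-site term $-\gamma_r\sigma^z$, where $\gamma_r=\pm\gamma$ and $\gamma=\sqrt{\mu/n}\le\mu/2$. By (18), the average of $\Delta$ in the modified Gaussian measure is at most $C^V$. Hence

$$
\Big\langle e^{\beta\sum_r\gamma_rT_r^z}\Big\rangle\le C^V\det\left[1-G_\mu\,\mathrm{diag}(\gamma_r\sigma^z)\right]^{-n/2}\le C^V\exp\left(\tfrac12n\gamma^2\,\mathrm{Tr}\,G_\mu^2\right). \tag{28}
$$

The first-order term vanishes because $G_\mu(r=0)$ is a multiple of the identity. By (7), $\mathrm{Tr}\,G_\mu^2\le CV/\mu$, so (28) is at most $e^{CV}$. Summing over the $2^V$ sign patterns and using Jensen's inequality gives

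$$
\langle|T_r^z|\rangle\le\frac{C}{\beta\gamma}=\frac{C}{b\sqrt{n\mu_0}}.
$$

The same bound holds for $T^x$, and (27) bounds $T^y$. With (9) this proves (B).

The result has a simple interpretation. Fluctuations of the constraint supply an anisotropy free energy $TF$ of order $T$ per site, which corresponds to a mass of order $1/\beta$ for the flat modes. It takes over when the mean-field gap $e^{-\pi T^*/T}$ falls below that value, and this happens at $T_c$. At lower temperatures the flat lines hold only the fraction $T/T_c$ of the isospinon weight, and the rest polarizes. The flat dispersion thus lowers the ordering temperature relative to $T^*$, but only by a factor of order $\ln N$. For the physical isospinon it does not protect the liquid as $T\to0$. The orbital selected there is $3z^2-r^2$, although the soft modes are of $x^2-y^2$ type.

Several questions are left open. Above $T_c$, (4) bounds the moment but does not show that long-range order is exactly zero at finite $N$. For $0<\tau<1$ we have shown that the set of preferred orbitals is finite, without identifying it. The constant $b_0$ is not explicit, so (2) should not be read as a numerical transition temperature for $N=1$. Lastly, the Berry phase of the isospinon, the dynamics of the holes and the gauge field lie outside (1). The theorem therefore does not exclude a quantum orbital liquid of the kind studied in Refs. [2,3]. It shows that a liquid persisting to zero temperature cannot be explained by the static fluctuations of the flat modes alone.

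**References**

[1] S. Ishihara, M. Yamanaka, and N. Nagaosa, Phys. Rev. B **56**, 686 (1997); cond-mat/9606160.

[2] R. Kilian and G. Khaliullin, Phys. Rev. B **58**, R11841 (1998); **60**, 13458 (1999).

[3] L. F. Feiner and A. M. Oleś, Phys. Rev. B **71**, 144422 (2005); arXiv:2211.01884.

[4] J. Villain, R. Bidaux, J.-P. Carton, and R. Conte, J. Phys. (Paris) **41**, 1263 (1980); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[5] M. Biskup, L. Chayes, and Z. Nussinov, Commun. Math. Phys. **255**, 253 (2005), especially Secs. 2.2 and 4; Z. Nussinov, M. Biskup, L. Chayes, and J. van den Brink, Europhys. Lett. **67**, 990 (2004).

[6] M. Biskup, L. Chayes, and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[7] A. van Rynbach, S. Todo, and S. Trebst, Phys. Rev. Lett. **105**, 146402 (2010).

[8] K. Gregor, D. A. Huse, and S. L. Sondhi, cond-mat/0511582.

[9] M. Schecter, O. F. Syljuåsen, and J. Paaske, Phys. Rev. Lett. **119**, 157202 (2017).

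[10] A. J. Kupiainen, Commun. Math. Phys. **73**, 273 (1980); W. Jiang, P. Hou, and Z. Li, arXiv:2611.14570.

[11] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, math-ph/0610025.
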